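\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Discretely versus Continuously Sampled Variance Swaps via the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A variance swap is settled on finitely many returns, but it is commonly valued as if it paid the quadratic variation of the log price. Jarrow, Kchia, Larsson and Protter proved that, under moment conditions on the volatility and the jumps, the resulting error with $n$ returns is at most $Cn^{-1}+Dn^{-1/2}$. We give a short proof of this theorem under the same hypotheses. The idea is to compare the square roots of the two values. These are the norms of two vectors that differ only by the increments of the drift, so the triangle inequality bounds the error at once. We also give short proofs of the other three theorems of their paper, two of them in stronger form. An example shows that the exponent $1/2$ is optimal.

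KEY WORDS: variance swaps, discrete sampling, quadratic variation, Minkowski's inequality
\end{abstract}

\section{Introduction}

The floating leg of a traded variance swap is a sum of squared log returns. For valuation it is convenient to replace this sum by its limit in probability, the quadratic variation of the log price, and one must then show that the expectations converge as well. Broadie and Jain \cite{BJ} did this in four parametric models. Jarrow, Kchia, Larsson and Protter \cite{JKLP} took up the question for a general positive local martingale. Their main result (Theorem 4 of the arXiv version, whose numbering we use, and Theorem 3.8 of the journal version) bounds the error by $Cn^{-1}+Dn^{-1/2}$ when the price is driven by Brownian motions and a Poisson random measure.

The proof in \cite{JKLP} splits each return into a continuous martingale increment, a compensated jump increment and a drift increment. It then expands the square and treats the products one at a time, using five lemmas and a finiteness theorem. The later work known to us concerns narrower classes of models. For time-homogeneous diffusion volatility, Bernard and Cui \cite{BC} obtain explicit formulas and expansions, and Bernard, Cui and McLeish \cite{BCM} characterize convergence, which settles a question left open in \cite{JKLP} about the $3/2$ model. Keller-Ressel and Griessler \cite{KG} compute the error exactly when the increments are conditionally independent. Zhang \cite[Section 6]{Z} estimates it term by term for continuous prices with bounded variance rate.

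Our proof does not expand the square. The square root of the discretely sampled value is the $L^2$ norm of the vector of log returns. The square root of the continuously sampled value is the norm of the same vector with the drift removed. The two therefore differ by at most the norm of the drift increments. No cross terms arise, the martingale part is kept in one piece, and finiteness of the discretely sampled value comes out of the estimate instead of being checked beforehand. A weighted Cauchy--Schwarz inequality then handles the volatility, the small jumps and the large jumps together.

The drift process, and the idea of estimating its squared increments by an integral in time, come from \cite{JKLP}. Minkowski's inequality for sums of squared increments is a classical device in the study of quadratic variation. What we add is the observation that, applied in $L^2$, it replaces the rest of the argument.

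For completeness we also reprove the other three theorems of \cite{JKLP}, so that each of our Theorems 1 to 4 contains the theorem with the same number there. Theorem 2 dispenses with an integrability hypothesis. Theorem 3 strengthens a uniform bound on the error to convergence in $L^1$.

Section 2 fixes the notation and recalls three textbook facts. Section 3 contains the theorems, and Section 4 examines the sharpness of the error bound. The proof of the main result, Theorem \ref{T:main}, uses only Section 2 and can be read directly after it.

\section{Framework}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ with the usual conditions, where $\mathbb P$ is the pricing measure. As in \cite{JKLP}, the asset price $S$ is a local martingale with $S>0$ and $S_->0$. Thus $S=S_0\mathcal E(M)$, where $M=\int dS/S_-$ is a local martingale with $M_0=0$ and $\Delta M>-1$. We write $X=\ln(S/S_0)$. Localizing sequences take values in $[0,T]$ and are almost surely eventually equal to $T$.

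\subsection{The swap payoffs}

Let $t_i=iT/n$, and put $\delta_iY=Y_{t_i}-Y_{t_{i-1}}$ for any process $Y$. Up to normalization, the discretely and continuously sampled \textit{variance swaps} pay
\[
P^n(T)=\sum_{i=1}^n(\delta_iX)^2\qquad\text{and}\qquad P(T)=[X,X]_T .
\]
The corresponding \textit{volatility swaps} pay $V^n(T)=\sqrt{P^n(T)}$ and $V(T)=\sqrt{P(T)}$.

\textbf{Notation.} We set
\[
\|Y\|_n=\Big(E\sum_{i=1}^n(\delta_iY)^2\Big)^{1/2}\in[0,\infty].
\]
This is the norm of $(\delta_1Y,\dots,\delta_nY)$ in $L^2(\Omega;\mathbb R^n)$, so it satisfies the triangle inequality. By definition, $E(P^n(T))=\|X\|_n^2$.

\subsection{Preliminaries from stochastic calculus}

Let $M^c$ be the continuous martingale part of $M$, let $\mu^M$ be its jump measure, and let $\nu$ be the compensator of $\mu^M$. In the notation of \cite{JS}, define the nondecreasing processes
\begin{align*}
K&=\tfrac12\langle M^c,M^c\rangle+(x-\ln(1+x))*\mu^M,\\
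A&=\tfrac12\langle M^c,M^c\rangle+(x-\ln(1+x))*\nu .
\end{align*}
We use the following standard facts.

\begin{itemize}
\item[(a)] \emph{The exponential formula} \cite[I.4.61]{JS} states that $X=M-K$. In particular $X^c=M^c$ and $\Delta X=\ln(1+\Delta M)$, so the identity $[X,X]=\langle X^c,X^c\rangle+\sum(\Delta X)^2$ of \cite[I.4.52]{JS} reads
\begin{equation}\label{eq:P}
P(T)=\langle M^c,M^c\rangle_T+(\ln(1+x))^2*\mu^M_T .
\end{equation}

\item[(b)] \emph{Compensation} \cite[II.1.8]{JS}. For predictable $G\ge0$ we have $E(G*\mu^M_T)=E(G*\nu_T)$, and $G*\mu^M-G*\nu$ is a local martingale if $G*\mu^M$ is locally integrable. Hence $E(K_T)=E(A_T)$, and whenever $K$ is locally integrable,
\begin{equation}\label{eq:dec}
X=L-A,\qquad\text{where } L=M-(K-A)\text{ is a local martingale.}
\end{equation}

\item[(c)] \emph{The isometry} \cite[Section II.6]{P}. A local martingale $L$ with $L_0=0$ and $E([L,L]_T)<\infty$ is a square integrable martingale, and $E(L_T^2)=E([L,L]_T)$. Its increments are orthogonal, so
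\begin{equation}\label{eq:iso}
\|L\|_n^2=E([L,L]_T)\qquad\text{for every }n .
\end{equation}
\end{itemize}

\section{Comparison of the discrete and continuous values}

\subsection{Finiteness of the swap values}

We begin with the general model, in which $S$ may jump at predictable times and $A$ may therefore be discontinuous. The following lemma deals with this possibility. It is not needed for Theorem \ref{T:main}.

\begin{lemma}\label{L:L}
If $P(T)\in L^1$, then \eqref{eq:dec} holds and $E([L,L]_T)\le E(P(T))$.
\end{lemma}

\begin{proof}
Choose a localizing sequence $(\tau_k)$ for $M$ such that $|X|\le k$ on $[0,\tau_k)$. Since $|\Delta X|\le V(T)$, we have $E(K_{\tau_k})=-E(X_{\tau_k})\le k+E(V(T))<\infty$, and \eqref{eq:dec} follows. The bracket of a local martingale with a predictable process of finite variation is a local martingale (Yoeurp's lemma, \cite[I.4.49]{JS}). This applies to $[L,A]$, and
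\[
[L,L]=[X,X]-[A,A]+2[L,A]\le P(T)+2[L,A].
\]
Take expectations along a localizing sequence for $[L,A]$ and use monotone convergence.
\end{proof}

The finiteness criterion for variance swaps is now a consequence of the triangle inequality.

\begin{theorem}\label{T:var}
Let $P(T)$ be integrable and fix $n\ge1$. Then $P^n(T)\in L^1$ if and only if $A_T\in L^2$, that is, if and only if both $\langle M^c,M^c\rangle_T$ and $(x-\ln(1+x))*\nu_T$ belong to $L^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:L} and \eqref{eq:iso}, $\|X+A\|_n=\|L\|_n<\infty$. Hence $\|X\|_n$ is finite exactly when $\|A\|_n$ is. Since $A$ is nondecreasing, $A_T^2/n\le\sum_i(\delta_iA)^2\le A_T^2$.
\end{proof}

The criterion for volatility swaps is stated in \cite{JKLP} under the hypothesis $V(T)\in L^1$. This hypothesis can be dropped by relating $E(A_T)$ to the value of Neuberger's log contract \cite{N}.

\begin{theorem}\label{T:vol}
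Fix $n\ge1$. Then $V^n(T)\in L^1$ if and only if $A_T\in L^1$, that is, if and only if both $\langle M^c,M^c\rangle_T$ and $(x-\ln(1+x))*\nu_T$ belong to $L^1$.
\end{theorem}

\begin{proof}
The payoff $V^n(T)$ is integrable exactly when every $X_{t_i}$ is. Let $\tau$ run through a localizing sequence for $M$, and note that the positive local martingale $e^X$ is a supermartingale.

If $A_T\in L^1$, the inequality $|x|\le e^x-x$ and fact (a) give $E|X_{t\wedge\tau}|\le1+E(K_T)=1+E(A_T)$. By Fatou's lemma, $X_t\in L^1$ for all $t$. Conversely, if $X_T\in L^1$, take expectations in
\[
K_\tau=M_\tau-X_T+(X_T-X_\tau)\le M_\tau-X_T+e^{X_T-X_\tau}-1 .
\]
Optional sampling gives $E(K_\tau)\le-E(X_T)$, so $E(A_T)=E(K_T)<\infty$.
\end{proof}

\subsection{The approximation error}

When both variance swap values are finite, \cite[Theorem 3]{JKLP} shows that their difference is bounded in $n$. In fact it always tends to zero.

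\begin{theorem}\label{T:conv}
Suppose that $P(T)$ is integrable, and that $P^n(T)$ is integrable for some $n$. Then
\[
\sqrt{E(P^n(T))}\le\sqrt{E(P(T))}+\sqrt{E(A_T^2)}<\infty\qquad\text{for every }n .
\]
Moreover, $P^n(T)\to P(T)$ in $L^1$ and $V^n(T)\to V(T)$ in $L^2$.
\end{theorem}

\begin{proof}
The bound follows from $\|X\|_n\le\|L\|_n+\|A\|_n$, Lemma \ref{L:L}, \eqref{eq:iso} and Theorem \ref{T:var}. The nonnegative variables $Q_n=\sum_i(\delta_iL)^2$ converge in probability to $[L,L]_T$, and by \eqref{eq:iso} they have the same finite mean as their limit. By Scheff\'e's lemma they converge in $L^1$, a fact that goes back to Dol\'eans \cite{D}. Hence the variables $P^n(T)\le2Q_n+2A_T^2$ are uniformly integrable, and their convergence in probability to $P(T)$ holds in $L^1$. Finally, $(V^n(T)-V(T))^2\le|P^n(T)-P(T)|$.
\end{proof}

For a rate of convergence we pass to the setting of the main theorem of \cite{JKLP}.

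\emph{From now on, $M^c$ is a stochastic integral against a possibly multidimensional Brownian motion, so that $\langle M^c,M^c\rangle_t=\int_0^t\sigma_s^2\,ds$ for a predictable $\sigma$. Also $M-M^c=\psi*(\mu-dt\otimes F(dz))$, where $\psi>-1$ is predictable and $\mu$ is a Poisson random measure on $\mathbb R_+\times\mathbb R$ with intensity $dt\otimes F(dz)$ and $\int(1\wedge z^2)F(dz)<\infty$. Thus, for Borel $G\ge0$ with $G(0)=0$,}
\[
G*\nu_t=\int_0^t\int_{\mathbb R}G(\psi(s,z))\,F(dz)\,ds .
\]
Writing $\ell=\ln(1+\psi)$, we have in particular
\[
A_t=\int_0^ta_s\,ds,\qquad a_s=\tfrac12\sigma_s^2+\int_{\mathbb R}\big(\psi(s,z)-\ell(s,z)\big)F(dz).
\]

\begin{theorem}\label{T:main}
Let $p\ge0$ be such that $w(z)=1\wedge|z|^p$ is $F$-integrable, and suppose that\footnote{Here $1/w(z)=1\vee|z|^{-p}$. Where $w$ vanishes we use the conventions $1/0=\infty$ and $0\cdot\infty=0$. Inequality \eqref{eq:cs} then holds even if $F$ has an atom at the origin.}
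\[
E\int_0^T\sigma_s^4\,ds<\infty,\qquad
E\int_0^T\int_{\mathbb R}\frac{\psi(s,z)^2+\ell(s,z)^2}{w(z)}\,F(dz)\,ds<\infty .
\]
Then $E(P(T))$ and $C=T\,E\int_0^Ta_s^2\,ds$ are finite, and for every $n\geq 1$,
\begin{equation}\label{eq:root}
\Big|\sqrt{E(P^n(T))}-\sqrt{E(P(T))}\Big|\le\sqrt{C/n}.
\end{equation}
Consequently $E(P^n(T))\to E(P(T))$, and with $D=2\sqrt{C\,E(P(T))}$,
\begin{equation}\label{eq:rate}
\big|E(P^n(T))-E(P(T))\big|\le Cn^{-1}+Dn^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\psi$ and $\ell$ have the same sign, $(\psi-\ell)^2\le\psi^2+\ell^2$. The Cauchy--Schwarz inequality in $\mathbb R\oplus L^2(F)$, applied to $(\frac12,\sqrt w)$ and $(\sigma_s^2,(\psi-\ell)/\sqrt w)$, therefore gives
\begin{equation}\label{eq:cs}
a_s^2\le\Big(\frac14+\int w\,dF\Big)\Big(\sigma_s^4+\int\frac{\psi^2+\ell^2}{w}\,dF\Big).
\end{equation}
So $C<\infty$. In particular $E(K_T)=E(A_T)<\infty$, and $X=L-A$ as in \eqref{eq:dec}.

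The process $A$ is continuous and of finite variation, so $[L,L]_T=[X,X]_T=P(T)$. By \eqref{eq:P} and (b), this variable has mean $E\int_0^T(\sigma_s^2+\int\ell^2\,dF)\,ds$, which is finite by hypothesis because $w\le1$. Hence $\|L\|_n^2=E(P(T))$ by \eqref{eq:iso}.

The triangle inequality, followed by Cauchy--Schwarz on each sampling interval, now yields
\[
\big|\,\|X\|_n-\|L\|_n\big|^2\le\|A\|_n^2
=E\sum_{i=1}^n\Big(\int_{t_{i-1}}^{t_i}a_s\,ds\Big)^2\le\frac Cn .
\]
This is \eqref{eq:root}. For \eqref{eq:rate}, use $|u^2-v^2|\le|u-v|^2+2v|u-v|$ with $u=\|X\|_n$ and $v=\|L\|_n$.
\end{proof}

The Brownian motion, the Poisson measure and the exponent $p$ serve only to verify that $C$ and $E(P(T))$ are finite. Both bounds thus hold for any price process of Section 2 with $P(T)\in L^1$ and $A=\int a_s\,ds$, provided $E\int_0^Ta_s^2\,ds<\infty$. They also hold for unequally spaced deterministic sampling dates, with $T/n$ replaced by the mesh.

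\section{Examples}

Since the triangle inequality ignores the correlation between $L$ and $A$, one may ask how much it gives away. Under the hypotheses of Theorem \ref{T:main}, the exact error is
\begin{equation}\label{eq:exact}
E(P^n(T))-E(P(T))=\|A\|_n^2-2\sum_{i=1}^nE(\delta_iL\,\delta_iA).
\end{equation}
We give one example for each term on the right side of \eqref{eq:rate}. The first is well known; see \cite{BJ} and \cite{KG}.

\begin{example}[Exponential L\'evy models]
Let $\sigma$ and $\psi$ satisfy the hypotheses of Theorem \ref{T:main} and depend on neither $\omega$ nor $s$. Then $a$ is constant, the sum in \eqref{eq:exact} vanishes, and the error equals $a^2T^2/n=Cn^{-1}$.
\end{example}

The error is also $O(n^{-1})$ in the Heston, Hull--White and Sch\"obel--Zhu models \cite{BC}. This does not persist under the hypotheses of Theorem \ref{T:main}, even for continuous prices with bounded volatility.

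Take $T=1$, $\psi=0$ and $M=L=\int\sigma\,dB$ for a Brownian motion $B$. Let $N$ be $\mathcal F_0$-measurable with $\mathbb P(N=2^k)=1/(k(k+1))$ for $k\ge1$, and cut $(0,1]$ into $N$ cells of equal length. On the first half of each cell put $\sigma=1$. On the second half put $\sigma=\mathbf 1_{\{\xi<0\}}$, where $\xi$ is the increment of $B$ over the first half.

Fix $n=2^k$ and condition on $N=m$. If $m<n$, each sampling interval lies within half a cell. Then $\delta_iA$ is known at time $t_{i-1}$, and the sum in \eqref{eq:exact} receives no contribution.

If $m\ge n$, each sampling interval is a union of cells. The increments of $(L,A)$ over the cells are independent copies of
\[
\Big(\xi+\mathbf 1_{\{\xi<0\}}\xi',\ \frac{1+\mathbf 1_{\{\xi<0\}}}{4m}\Big),
\]
where $\xi$ and $\xi'$ are independent centered Gaussian variables of variance $1/(2m)$. The first coordinate is centered, so products from distinct cells have mean zero, and
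\[
-2\sum_{i=1}^nE(\delta_iL\,\delta_iA\mid N=m)
=-2m\,\frac{E(\xi\mathbf 1_{\{\xi<0\}})}{4m}=\frac1{4\sqrt{\pi m}} .
\]
All contributions to \eqref{eq:exact} are thus nonnegative. Keeping only the one from $m=n$, we arrive at the following conclusion.

\begin{example}[The exponent $1/2$ is optimal]
In the model just constructed, $S$ is continuous and $0\le\sigma\le1$, so Theorem \ref{T:main} applies. For $n=2^k$ with $k\ge1$,
\[
E(P^n(T))-E(P(T))\ge\frac1{4k(k+1)\sqrt{\pi n}} .
\]
Hence the error is not $O(n^{-\gamma})$ for any $\gamma>1/2$.
\end{example}

\end{document}
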